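\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact and Deterministic Fusion of Integer Quantum Hall States\\ into Read-Rezayi States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binding the fermions of filled Landau levels into molecules has been proposed as a route to non-abelian quantum Hall states of bosons. We make this route exact and deterministic for the whole Read-Rezayi sequence. First, a sudden projection of the state $\nu_\uparrow=\nu_\downarrow=n$ gives precisely the $n$-cluster state if each molecule counter-rotates with internal angular momentum $n-1$. With $s$-wave molecules, as originally proposed, the result is orthogonal to the cluster state for all $n\geq2$. Second, the projection can be replaced by adiabatic passage through an atom-molecule dark state, which needs no postselection. For fermions of spin $n-1/2$, we prove that this dark state is the unique ground state at the angular momentum of the filled lowest Landau level, for every size and coupling strength, with Landau level mixing included. The passage reaches the $n$-cluster state with fidelity arbitrarily close to one, using no force between molecules. The unbound fraction obeys a bound independent of size. Our bound on the duration is explicit, but is not polynomial in the particle number.
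\end{abstract}

\maketitle

Fractional quantum Hall (QH) states have now been made from a few cold atoms, first the Laughlin state \cite{Leonard,Lunt} and recently a three-particle Pfaffian \cite{Kwan}. For bosons, these are the first two of the Read-Rezayi $n$-cluster states \cite{MR,RR}, which are non-abelian for $n\geq2$ and carry Fibonacci anyons at $n=3$. A central obstacle is the interaction, since the $n$-cluster state is singled out by a repulsion that acts only when $n+1$ bosons meet. Filled Landau levels of fermions need no interaction at all. Ho \cite{Ho} therefore proposed to sweep the state $\nu_\uparrow=\nu_\downarrow=n$ quickly through a Feshbach resonance. Using a model family of wavefunctions, he argued that the molecules emerge in the $n$-cluster state, up to a factor of conjugate coordinates that he took to be unimportant.

Microscopic studies of such fusion have concerned abelian states. The transition from $\nu_\uparrow=\nu_\downarrow=1$ to the Laughlin state, predicted by Yang and Zhai \cite{YZ}, was found numerically on a lattice \cite{Repellin}, and a $p$-wave analog has been studied \cite{Liou}. Kudo, Schirmer and Jain \cite{Kudo} found that the gap stays open for four and six fermions on a discretized sphere. The closest exact result is that of Cooper \cite{Cooper} for bosonic atoms near a resonance. There, cluster states of the atoms with $n\leq3$, dressed by molecules, are selected by repulsion among the atoms and molecules.

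Here, we obtain two results that hold for every $n$ and every droplet size. The first is a selection rule. Ho's initial state fuses exactly into the $n$-cluster state when the molecules are formed in the partial wave $n-1$. The Pfaffian thus calls for $p$-wave molecules, and the Fibonacci state for $d$-wave molecules. The second result removes the need to postselect on complete conversion. Because a closed shell is the only atomic state with its quantum numbers, it has a unique dark state under coherent association. Following this state turns all the atoms into molecules in the exact $n$-cluster state. To our knowledge, no atom-molecule model had been shown to do this, even for $n=1$.

{\em Cluster states and pair operators:} We consider a planar harmonic trap with the same frequency $\omega$ for atoms and molecules. We set $\hbar$ and the atomic oscillator length to one. The orbitals are $|k,m\rangle=(\alpha^\dagger)^k(\beta^\dagger)^m|0\rangle/\sqrt{k!m!}$, with Landau index $k$ and angular momentum $m-k$. In a frame rotating at frequency $\Omega$, the energy is $2\omega\hat K+(\omega-\Omega)\hat J$, where $\hat K$ is the sum of the Landau indices and $\hat J$ is the angular momentum. Since $\hat J$ is conserved, we drop the second term. In the lowest Landau level (LLL), the orbitals of an atom and of a molecule are
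\begin{equation}
\varphi_m(z)=\frac{z^me^{-|z|^2/2}}{\sqrt{\pi m!}},\qquad
\phi_m(z)=\sqrt2\,\varphi_m(\sqrt2 z).
\end{equation}
The $n$-cluster state of $M=nN$ molecules is \cite{RR,CGT}
\begin{equation}
B^{(n)}[z]={\cal S}\Big[\prod_{a=0}^{n-1}\Phi[z^{(a)}]^2\Big]e^{-\sum_i|z_i|^2}.
\label{B}
\end{equation}
Here the coordinates are divided into $n$ groups $[z^{(a)}]$ of size $N$, $\Phi[w]=\prod_{i>j}(w_i-w_j)$, and ${\cal S}$ symmetrizes. Its angular momentum is $J_0=nN(N-1)$. This is the smallest value among LLL states of $M$ bosons that vanish when $n+1$ coordinates coincide \cite{RR}. We call such states zero modes.

Take $2n$ families of fermion operators $c_{a,m}$ and $d_{a,m}$, with $0\leq a<n$ and $m\geq0$. For nonzero constants $D_a$, define the commuting pair operators
\begin{align}
P_m&=\sum_a D_a\sum_{i+j=m}C_{ij}\,d_{a,j}c_{a,i},\label{P}\\
C_{ij}&=\Big[2^{-i-j}\binom{i+j}{i}\Big]^{1/2},\qquad s\equiv\sum_a|D_a|^2.\nonumber
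\end{align}
Write $c_a(z)=\sum_m\varphi_m(z)c_{a,m}$, and likewise $d_a(z)$. Since $\sqrt{2\pi}\,\varphi_i\varphi_j=C_{ij}\phi_{i+j}$, we have
\begin{equation}
P(z)\equiv\sum_m\phi_m(z)P_m=\sqrt{2\pi}\sum_aD_a\,d_a(z)c_a(z).
\label{Pz}
\end{equation}
The Pauli principle then gives $P(z)^{n+1}=0$.

Let $|\Psi\rangle$ be the closed shell in which every family fills the orbitals $m<N$. {\em It is the only state of $2M$ such fermions with $\sum m=J_0$}, because any other occupation has a larger sum. It also satisfies
\begin{equation}
\langle0|P(z_1)\cdots P(z_M)|\Psi\rangle={\cal C}\,B^{(n)}[z],\qquad{\cal C}\neq0.
\label{parton}
\end{equation}
This is the known parton representation of the cluster states \cite{CGT,Wen99,BW}, and we recall its proof in the Appendix. Our task is to find physical processes that carry it out.

{\em Projection onto molecules in one partial wave:} A fast sweep leaves the center of mass $Z$ of a pair unchanged and carries some relative wavefunction $f(r)$ into the bound state \cite{AV}. We therefore define the amplitude for complete conversion of a state $|\chi\rangle$ of $2M$ atoms as
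\begin{align}
F[Z]&=\langle0|Q(Z_1)\cdots Q(Z_M)|\chi\rangle,\label{F}\\
Q(Z)&=\int d^2r\,f^*(r)\,\psi_\downarrow(Z-r/2)\,\psi_\uparrow(Z+r/2).\label{Q}
\end{align}
Let $f$ have angular momentum $-\ell\leq0$, opposite to the rotation. In the orbitals of the relative motion, $f=\sum_{j\geq0}f_j|\ell+j,j\rangle$. The coefficients $f_j$ describe the radial shape and are arbitrary.

{\em Fusing $\nu_\uparrow=\nu_\downarrow=n$ by projection:} As in Ref.~\cite{Ho}, let each spin fill the orbitals with $k<n$ and $m<N$. This is the closed shell $|\Psi\rangle$, if $c_a$ denotes up spins in level $a$ and $d_a$ denotes down spins in level $n-1-a$. Suppose molecule $i$ is formed in Landau level $k_i$ through the coefficient $f_{j_i}$. We show in the Appendix that such a term contributes only if
\begin{equation}
\sum_{i=1}^M(k_i+j_i)=M(n-1-\ell).
\label{rule}
\end{equation}
Hence $F=0$ for $\ell\geq n$. For $\ell=n-1$, all $k_i$ and $j_i$ vanish. The internal rotation of the molecules has absorbed every cyclotron quantum, so their centers of mass lie in the LLL. What remains of $Q$ is $f_0^*P$, with
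\begin{equation}
D_a=(-1)^{n-1-a}C_{a,n-1-a}.
\label{D}
\end{equation}
Eq.~(\ref{parton}) now gives our first result,
\begin{equation}
F[Z]=(f_0^*)^M\,{\cal C}\,B^{(n)}[Z]\qquad(\ell=n-1).
\label{exact}
\end{equation}
{\em For every radial shape with $f_0\neq0$, the fully converted state is exactly the $n$-cluster state.} No projection onto the LLL has been imposed.

For $s$-wave molecules and $n\geq2$ the outcome is different. Then $F$ keeps the angular momentum of the atoms, $J_0-M(n-1)$. It is therefore orthogonal to $B^{(n)}$ and to every other zero mode. The conjugate factor of Ref.~\cite{Ho} carries this deficit and cannot be dropped. The cluster state does survive as one component. If all $k_i=n-1$, Eq.~(\ref{rule}) forces all $j_i=0$, and that part of $F$ is exactly $B^{(n)}$ raised to Landau level $n-1$.

The case $n=2$, $N=1$ illustrates this. With $Z_{12}=Z_1-Z_2$ and $r_{12}=r_1-r_2$, the polynomial part of the atomic state is $(Z_{12}^*)^2-(r_{12}^*)^2/4$. The $s$-wave projection selects $(Z_{12}^*)^2$. The $p$-wave projection selects the coefficient of $r_1^*r_2^*$, a constant, which is the two-boson Pfaffian.

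Complete conversion by projection is, however, rare. For normalized $f$, the weight of the state (\ref{exact}) obeys
\begin{equation}
\frac1{M!}\int|F|^2\leq\big(2|f_0|^2\big)^M
\label{weight}
\end{equation}
(see Appendix), and $|f_0|\ll1$ for a tight pair. We now show how to reach the same state with probability approaching one.

{\em Fusing through a dark state:} Consider first atoms of spin $n-1/2$ that bind into a spin-singlet $s$-wave molecule with boson field $b(Z)$. Let $c_a$ and $d_a$ be the LLL atoms with spin projection $\pm(a+1/2)$. Then $|\Psi\rangle$ is the integer QH state with $\nu=1$ in each spin component. The field $Q$ is now the sum over $a$ of the expression (\ref{Q}) for the two components $\pm(a+1/2)$, with the singlet signs $D_a=(-1)^a$. We allow any square-integrable $s$-wave $f$ with $f_0\neq0$, and scale it to $f_0=1$. The Hamiltonian is
\begin{align}
H(\lambda)&=2\omega\hat K+\kappa h(\lambda),\label{H}\\
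h(\lambda)&=\int d^2Z\,[b(Z)-\lambda Q(Z)]^\dagger[b(Z)-\lambda Q(Z)],\nonumber
\end{align}
with $\kappa>0$ and $\lambda\geq0$. All Landau levels are kept. This is the two-channel model with detuning $\kappa$ and conversion amplitude $\kappa\lambda$, at the point where the background repulsion cancels the attraction mediated by the molecule. It is also the form produced by two-color photoassociation on two-photon resonance, once the excited molecule is eliminated. There $\lambda$ is proportional to the ratio of the two Rabi frequencies.

We work in the sector with $2M$ atoms, bound or free, and angular momentum $J_0$. Let $b_m$ annihilate a molecule in $\phi_m$. Our second result (proved in the Appendix) is as follows. {\em For all $n$, $N$, $\kappa$ and $\lambda$, the unique ground state of $H(\lambda)$ in this sector is}
\begin{equation}
|u(\lambda)\rangle=\frac{e^{\lambda V}|\Psi\rangle}{\|e^{\lambda V}\Psi\|},\qquad V=\sum_mb_m^\dagger P_m.
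\label{dark}
\end{equation}
Its energy is zero, and it is ``dark'' in the sense that every $A_m\equiv b_m-\lambda P_m$ annihilates it. At $\lambda=0$ it is the integer QH state. By Eq.~(\ref{parton}), its component without free atoms is $B^{(n)}$ for every $\lambda>0$.

The origin of the clustering is simple. On the dark state $b(z)$ acts as $\lambda P(z)$, and $P(z)^{n+1}=0$. The molecules thus inherit an $(n+1)$-body exclusion from the Pauli principle of the atoms, although Eq.~(\ref{H}) contains no force between molecules.

Let $x(\lambda)$ be the mean number of pairs left unbound in $|u\rangle$. Let $p(\lambda)$ be the probability that none is left, which is also the squared overlap with the normalized state $B^{(n)}$. We prove that
\begin{equation}
\frac{x(\lambda)}M\leq\frac{\sqrt{e/2}}{\lambda},\qquad
p(\lambda)\geq e^{-\sqrt{2e}\,M/\lambda}.
\label{yield}
\end{equation}
The constants depend on neither $n$ nor $N$. A given conversion efficiency is thus reached at a size-independent $\lambda$, and a given many-body fidelity at a $\lambda$ at most linear in $M$. For small systems $p$ can be found in closed form. Eight spin-3/2 atoms give the four-molecule Pfaffian with
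\begin{equation}
p=\frac{7\lambda^8}{2+10\lambda^2+21\lambda^4+17\lambda^6+7\lambda^8},
\label{example}
\end{equation}
which exceeds $0.9$ at $\lambda=5$.

{\em Complete fusion by adiabatic passage:} Let $\gamma$ be the gap of $h_L=\sum_mA_m^\dagger A_m$, the restriction of $h$ to the LLL. Let $\Delta$ be the gap of the full Hamiltonian (\ref{H}). In our sector they satisfy
\begin{align}
\gamma^{-1}&\leq M(1+2s\lambda^2)^{M-1},\label{gap}\\
\Delta^{-1}&\leq\frac2{\kappa\gamma}+\frac{\|h\|}{\omega\gamma}+\frac1{2\omega}.\label{Gap}
\end{align}
Start from $|\Psi\rangle$ and raise $\lambda$ linearly from $0$ to $\lambda_f$ in a time $T$. The final state $|\chi(T)\rangle$ obeys
\begin{equation}
\|\chi(T)-u(\lambda_f)\|\leq\frac{\lambda_f}T
\Big[\frac{2h_1+\lambda_fh_2}{\Delta_*^2}+\frac{7\lambda_fh_1^2}{\Delta_*^3}\Big].
\label{passage}
\end{equation}
Here $\Delta_*$ is the smallest gap on the path, and $h_1,h_2$ are the largest values of $\|\partial_\lambda H\|,\|\partial_\lambda^2H\|$. These norms and $\|h\|$ grow at most polynomially in $M$ and $\lambda_f$. Eqs.~(\ref{gap})--(\ref{passage}) are derived in the Appendix.

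Given $\epsilon>0$, take $\lambda_f=\sqrt{2e}\,M/\epsilon$, and take $T$ long enough that the right side of Eq.~(\ref{passage}) is at most $\epsilon$. {\em The passage then produces the $n$-cluster state with probability at least $1-3\epsilon$.} Spins $1/2$, $3/2$ and $5/2$ give the Laughlin, Pfaffian and Fibonacci states, respectively.

The passage also applies to the spin-1/2 state $\nu_\uparrow=\nu_\downarrow=n$, within the resonant approximation. Use a molecule with $\ell=n-1$, and tune to the relative state $|n-1,0\rangle$, with all couplings, detunings and widths much smaller than $\omega$. The channels $j\geq1$ are then off resonance by $2j\omega$. If only LLL molecules are coupled, the Hamiltonian is $\kappa h_L$ with the $D_a$ of Eq.~(\ref{D}). Rescale these so that $\sum_a|D_a|^{-2}=n$, which only redefines $\lambda$. Then Eqs.~(\ref{dark}), (\ref{yield}), (\ref{gap}) and (\ref{passage}) hold with $\Delta=\kappa\gamma$.

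For $n=2$ the restriction to LLL molecules is automatic. A molecule in level $k$ couples to the pair state created by $(\alpha_1^\dagger+\alpha_2^\dagger)^k(\alpha_1^\dagger-\alpha_2^\dagger)$. For $k\geq1$, this has no term with both atoms in levels $0$ and $1$. For $n\geq3$, the higher molecular levels must be shifted out of resonance by other means.

{\em Fusing states with pinned holes:} Quasi-holes can be prepared in the same passage, with potentials that act on the atoms alone. In the model $\kappa h_L$, confine the atoms to $m<N+q$ and the molecules to $m\leq2(N+q-1)$. Let each of the $2n$ families feel repulsive delta potentials at $q$ distinct points of its own. With $2M$ atoms, the ground state is again unique for all $\lambda$, now without fixing $\hat J$ (see Appendix). The passage ends in
\begin{equation}
{\cal S}\Big[\prod_a\Phi[z^{(a)}]^2\prod_{i=1}^NR_a(z_i^{(a)})\Big]e^{-\sum_i|z_i|^2},
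\label{holes}
\end{equation}
where $R_a$ is the polynomial of degree $2q$ whose zeros are the pinning points of $c_a$ and $d_a$. These are the standard quasi-hole states \cite{CGT}. For $n=2$ and $q=1$, the three ways of dividing four points between $R_0$ and $R_1$ give the states that span the two-dimensional space of four Pfaffian quasi-holes \cite{NW}. One selects among them by choosing which family is pinned at which point.

{\em Further Discussions}: (i) Loss and stability: Spontaneous emission does not limit the adiabatic yield. In the LLL, keep the excited molecules $e_m$, with width $\Gamma>0$, detuning $\delta$ and real coupling $g\neq0$. The evolution without loss is generated by
\begin{equation}
G=\sum_m\big[(\delta-i\Gamma/2)e_m^\dagger e_m+g(e_m^\dagger A_m+A_m^\dagger e_m)\big].
\label{G}
\end{equation}
The unnormalized final state still differs from $u(\lambda_f)$ by $O(1/T)$ (see Appendix). For $n=1$, contact interactions of a molecule with an atom or another molecule annihilate the dark state, since $P(z)c_0(z)=P(z)d_0(z)=P(z)^2=0$. For $n\geq2$ they do not. They must then be weak compared with the gap, as must atomic interactions not contained in Eq.~(\ref{H}).

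(ii) Duration: Eq.~(\ref{passage}) gives a time polynomial in $M$, $1/\epsilon$ and $1/\Delta_*$. The bound (\ref{gap}), however, is exponential in $M$ at fixed $\lambda$. We have not shown that the passage is efficient for large droplets, or that it is faster there than repeating a postselected projection. The true scaling of $\Delta_*$ is open, and our finite-size results do not exclude the phase transition expected in an infinite system \cite{YZ}. Even for the usual three-body parent Hamiltonian of the Pfaffian, a uniform gap was established only recently, with computer assistance \cite{ST}.

(iii) Earlier dark states: Atom-molecule dark states and adiabatic passage are known in Bose and Fermi gases \cite{Mackie,Winkler,FermiDark}. The dressing operator $e^{\lambda V}$, its use at the cancellation point, and the fact that it keeps molecules in the LLL are due to Cooper \cite{Cooper}, for bosonic atoms. In his case the atomic state being dressed is itself a cluster state, selected by repulsion. Here it is a free-fermion state, uniqueness follows from the Pauli principle, and the cluster state appears among the molecules for any $n$.

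(iv) Parton models: For point-like $s$-wave molecules, Eq.~(\ref{F}) is the square of the $\nu=n$ Slater determinant. This is the parton state of Jain and Wen \cite{Jain,Wen91}, which admits two-body parent Hamiltonians \cite{Cruise}. For $n\geq2$ it is non-abelian, but it spreads over several Landau levels and is not the cluster state. The latter requires the parton operator (\ref{Pz}) \cite{Wen99,BW}. Eq.~(\ref{rule}) shows that the partial wave of the molecule decides which of the two constructions the same atoms realize.

{\em Appendix:} Proof of Eq.~(\ref{parton}): Expand each factor using Eq.~(\ref{Pz}). A term survives only if each $a$ occurs exactly $N$ times. The bilinears $d_ac_a$ commute, so they can be grouped by $a$ without signs. Group $a$ gives $D_a^N$ times the square of the Slater determinant of $\varphi_0,\ldots,\varphi_{N-1}$, with a sign that depends only on $N$. Summing over the groupings gives Eq.~(\ref{B}) with a nonzero constant. The function $B^{(n)}$ is not zero, since it is positive at distinct real points.

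Proof of Eqs.~(\ref{rule})--(\ref{exact}): The center-of-mass and relative oscillators of a pair are $\alpha_\pm=(\alpha_1\pm\alpha_2)/\sqrt2$ and $\beta_\pm=(\beta_1\pm\beta_2)/\sqrt2$. Expand
\begin{equation}
Q(Z)=\sum_{k,m,j}f_j^*\,\langle Z|k,m\rangle\,Q_{kmj},
\end{equation}
where $Q_{kmj}$ removes a pair with center of mass in $|k,m\rangle$ and relative motion in $|\ell+j,j\rangle$. Since $\alpha_1^\dagger\alpha_1+\alpha_2^\dagger\alpha_2=\alpha_+^\dagger\alpha_++\alpha_-^\dagger\alpha_-$, this operator lowers $\hat K$ by $k+\ell+j$. The initial state has $\hat K=2N\sum_{k<n}k=M(n-1)$, and the vacuum has $\hat K=0$. This gives Eq.~(\ref{rule}).

For $\ell=n-1$ only $Q_{0m0}$ contributes. It removes the pair state
\begin{equation}
\frac{(\alpha_1^\dagger-\alpha_2^\dagger)^{n-1}}{\sqrt{2^{n-1}(n-1)!}}\,
\frac{(\beta_1^\dagger+\beta_2^\dagger)^m}{\sqrt{2^mm!}}\,|0\rangle.
\end{equation}
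The binomial theorem gives $Q_{0m0}=P_m$ with the coefficients (\ref{D}), and Eq.~(\ref{exact}) follows. For $\ell=0$, $k=n-1$ and $j=0$, the minus sign in this pair state becomes a plus. We then get $P_m$ with $D_a=C_{a,n-1-a}$, which proves the statement about level $n-1$.

Proof of Eq.~(\ref{weight}): Let $U=\sum_mP_m^\dagger P_m=\int d^2z\,P^\dagger(z)P(z)$. The Cauchy-Schwarz inequality and $\|d_a(z)\|^2=1/\pi$ give $P^\dagger(z)P(z)\leq2s\sum_ac_a^\dagger(z)c_a(z)$. The same holds with $d$ in place of $c$. Averaging the two bounds and integrating,
\begin{equation}
U\leq2s(M-k)\quad\text{on states with $k$ molecules}.
\label{U}
\end{equation}
Put $\Psi_k=V^k\Psi/k!$. Since $[b_m,V]=P_m$ and $[P_m,V]=0$, we have $b_m\Psi_k=P_m\Psi_{k-1}$. Summing the squared norms over $m$ gives $k\|\Psi_k\|^2\leq2s(M-k+1)\|\Psi_{k-1}\|^2$. Hence $\|\Psi_M\|^2\leq(2s)^M$. The left side of Eq.~(\ref{weight}) equals $|f_0|^{2M}\|\Psi_M\|^2$, and $s=1$ for Eq.~(\ref{D}).

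Proof of Eq.~(\ref{dark}): Both terms of $H$ are nonnegative, so a zero-energy state has all its particles in the LLL. Two LLL atoms have their center of mass in the LLL and their relative motion in the states $|0,j\rangle$. Of these, only $|0,0\rangle$ overlaps with an $s$-wave $f$. On LLL states we therefore have $Q(Z)=P(Z)$ and $b(Z)-\lambda Q(Z)=\sum_m\phi_m(Z)A_m$. The zero-energy states are thus exactly the LLL states annihilated by all $A_m$.

Decompose such a state as $\chi=\sum_k\chi_k$ by molecule number. The condition reads $b_m\chi_k=\lambda P_m\chi_{k-1}$. Applying $b_m^\dagger$ and summing gives $k\chi_k=\lambda V\chi_{k-1}$, so $\chi=e^{\lambda V}\chi_0$. Conversely, $A_me^{\lambda V}=e^{\lambda V}b_m$, so $e^{\lambda V}\chi_0$ is dark for any purely atomic $\chi_0$. The operator $V$ preserves the sector, and the only purely atomic LLL state in it is $\Psi$. This proves existence and uniqueness.

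Proof of Eq.~(\ref{yield}): We assume only $\sum_a|D_a|^{-2}=n$. From $b_mu=\lambda P_mu$,
\begin{equation}
M-x=\lambda^2\langle u|U|u\rangle.
\label{balance}
\end{equation}
We need a lower bound on $\langle U\rangle$. Insert coherent states for the molecular modes $m\leq2N-2$, the only ones occupied. For any atomic operator $O$,
\begin{equation}
\langle u|O|u\rangle=\frac{{\mathbb E}\langle\Psi_\zeta|O|\Psi_\zeta\rangle}{{\mathbb E}\langle\Psi_\zeta|\Psi_\zeta\rangle},
\quad\Psi_\zeta=e^{\lambda\sum_m\zeta_mP_m}\Psi,
\label{mixture}
\end{equation}
where ${\mathbb E}$ averages over independent standard complex Gaussians $\zeta_m$. The atoms are thus in a positive mixture of the normalized states $\Psi_\zeta$.

Each $\Psi_\zeta$ is a product over $a$ of BCS states of holes, so Wick's theorem applies. The substitution $c_a\to d_a$, $d_a\to-c_a$ preserves $P_m$, because $C_{ij}=C_{ji}$. It preserves $\Psi$ up to a sign. The two families therefore have the same density $\rho_a(z)$ in $\Psi_\zeta$. Also $\langle c_a^\dagger(z)d_a(z)\rangle_\zeta=0$, since their number difference is fixed. It follows that
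\begin{equation}
\langle P^\dagger(z)P(z)\rangle_\zeta=|\langle P(z)\rangle_\zeta|^2+2\pi\sum_a|D_a|^2\rho_a(z)^2.
\end{equation}
Let $x_a=\int\rho_a$ and $W(z)=e^{-|z|^2/(2N)}$. The matrix of $W$ in the orbitals $\varphi_m$ is diagonal, with entries $[1+1/(2N)]^{-m-1}\geq e^{-1/2}$ for $m<N$. Only these orbitals are occupied, so $\int\rho_aW\geq e^{-1/2}x_a$. As $\int W^2=\pi N$, Cauchy-Schwarz gives $\int\rho_a^2\geq x_a^2/(e\pi N)$. Using it once more on the sum over $a$,
\begin{equation}
\langle U\rangle_\zeta\geq\frac2{eN}\sum_a|D_a|^2x_a^2\geq\frac2{eM}\Big(\sum_ax_a\Big)^2.
\end{equation}
The mean of $\sum_ax_a$ over the mixture is $x$. By convexity, $\langle u|U|u\rangle\geq2x^2/(eM)$. Together with Eq.~(\ref{balance}), this is the first bound.

For the second bound, write
\begin{equation}
p=\frac{\lambda^{2M}\|\Psi_M\|^2}{\sum_k\lambda^{2k}\|\Psi_k\|^2}.
\end{equation}
Then $d\ln p/d\lambda=2x/\lambda$, and $p\to1$ as $\lambda\to\infty$ because $\Psi_M\neq0$. Integrating the first bound from $\lambda$ to $\infty$ gives $-\ln p\leq\sqrt{2e}\,M/\lambda$.

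Proof of Eq.~(\ref{example}): For $|D_a|=1$, the BCS norm is $\|\Psi_\zeta\|^2=\det(1+\lambda^2X^\dagger X)^n$, where $X_{ij}=C_{ij}\zeta_{i+j}$ for $i,j<N$. For $N=2$ the determinant is $1+\lambda^2\tau+\lambda^4\sigma$, with
\begin{equation}
\tau=|\zeta_0|^2+|\zeta_1|^2+\frac{|\zeta_2|^2}2,\quad
\sigma=\Big|\frac{\zeta_0\zeta_2}{\sqrt2}-\frac{\zeta_1^2}2\Big|^2.
\end{equation}
The Gaussian means of $\tau,\tau^2,\sigma,\tau\sigma,\sigma^2$ are $\frac52,\frac{17}2,1,\frac{17}4,\frac72$. Squaring the determinant and averaging gives the result.

Proof of Eq.~(\ref{gap}): Let $\chi$ be an LLL state in the sector, orthogonal to $u$. Its molecule-free part $\chi_0$ is a multiple of $\Psi$. Thus $\xi=\chi-e^{\lambda V}\chi_0$ satisfies $\xi_0=0$, $A_m\xi=A_m\chi$ and $\|\xi\|\geq\|\chi\|$. Define $y_k\geq0$ by $y_k^2=\sum_m\|b_m\xi_k-\lambda P_m\xi_{k-1}\|^2$, so that $\sum_{k=1}^My_k^2=\langle\chi|h_L|\chi\rangle$. The triangle inequality and Eq.~(\ref{U}) give
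\begin{equation}
\sqrt k\,\|\xi_k\|\leq y_k+\lambda\sqrt{2s(M-k+1)}\,\|\xi_{k-1}\|.
\end{equation}
Iterating, and using $\prod_{l=i+1}^k\frac{M-l+1}l\leq\binom{M-i}{k-i}$,
\begin{equation}
\|\xi_k\|\leq\sum_{i=1}^k\Big[\binom{M-i}{k-i}(2s\lambda^2)^{k-i}\Big]^{1/2}y_i.
\end{equation}
Apply Cauchy-Schwarz and sum over $k$. The result is $\|\xi\|^2\leq\langle\chi|h_L|\chi\rangle\sum_{i=1}^M(1+2s\lambda^2)^{M-i}$, which implies Eq.~(\ref{gap}).

Proof of Eq.~(\ref{Gap}): The operator $\int Q^\dagger Q$ is $s\|f\|^2$ times a sum of at most $2M^2$ pair projectors, and $\int b^\dagger b\leq M$. By Cauchy-Schwarz, $h$ and its $\lambda$-derivatives are bounded polynomially in $M$ and $\lambda$. Now let $\chi\perp u$ and $E=\langle\chi|H|\chi\rangle$. Write $\chi=\chi_L+\chi_\perp$, where $\chi_L$ is the part with $\hat K=0$. Then $\chi_L\perp u$, $\|\chi_\perp\|^2\leq E/(2\omega)$, and
\begin{equation}
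\sqrt\gamma\,\|\chi_L\|\leq\|h^{1/2}\chi_L\|\leq\sqrt{E/\kappa}+\|h\|^{1/2}\|\chi_\perp\|.
\end{equation}
Squaring, and using $\|\chi\|^2=\|\chi_L\|^2+\|\chi_\perp\|^2$, gives Eq.~(\ref{Gap}).

Proof of Eq.~(\ref{passage}): This is a standard adiabatic estimate \cite{JRS}. We give a derivation that also covers Eq.~(\ref{G}). Let primes denote $\partial_\lambda$, and let $v=\lambda_f/T$. Since $u$ is a normalized real combination of the fixed orthogonal vectors $\Psi_k$, we have $\langle u|u'\rangle=0$. Let $w\perp u$ solve $Hw=u'$. Then $\tilde\chi=u+ivw$ satisfies $(i\partial_t-H)\tilde\chi=-v^2w'$. The evolution does not increase norms, so Duhamel's formula gives
\begin{equation}
\|\chi(T)-u(\lambda_f)\|\leq v\big(2\max\|w\|+\lambda_f\max\|w'\|\big).
\label{duhamel}
\end{equation}
Let $\Pi=|u\rangle\langle u|$, and let $Y$ be the inverse of $H$ on $u^\perp$, with $Yu=0$. The derivative $H'$ is bounded. Differentiating $Hu=0$, $HY=1-\Pi$ and $\Pi Y=0$ gives $u'=-YH'u$ and
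\begin{equation}
Y'=-YH'Y+Y^2H'\Pi+\Pi H'Y^2.
\end{equation}
Since $w=-Y^2H'u$, we get $\|w\|\leq h_1/\Delta_*^2$ and $\|w'\|\leq h_2/\Delta_*^2+7h_1^2/\Delta_*^3$. This proves Eq.~(\ref{passage}).

For Eq.~(\ref{G}) the sector is finite dimensional, and the evolution again does not increase norms. If $G\chi=0$, the imaginary part of $\langle\chi|G|\chi\rangle$ shows that $\chi$ contains no excited molecules. Then $A_m\chi=0$ for all $m$, so $\chi\propto u$. The same holds for $G^\dagger$, and both operators annihilate $u$. Hence $G$ is invertible on $u^\perp$. The vector $w=(G+\Pi)^{-1}u'$ is smooth in $\lambda$ and solves $Gw=u'$, so Eq.~(\ref{duhamel}) applies.

Proof of Eq.~(\ref{holes}): The pinning potential is a positive sum of terms $\psi^\dagger(\eta)\psi(\eta)$, where $\psi$ is one of the $c_a,d_a$. Each $\psi(\eta)$ commutes with $V$. The zero-energy states are therefore $e^{\lambda V}\chi_0$, with $\chi_0$ purely atomic and annihilated by all these $\psi(\eta)$. In each family the allowed orbitals are $\prod_\eta(z-\eta)$ times polynomials of degree less than $N$. There are $2M$ such orbitals in all, so $\chi_0$ fills them and is unique.

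The proof of Eq.~(\ref{parton}) now gives Eq.~(\ref{holes}) for the fully molecular component. This component is created by a product of $n$ nonzero polynomials in the $b_m^\dagger$. It is therefore nonzero, and it dominates as $\lambda\to\infty$. The space is finite dimensional and the ground state is unique throughout, so $\Delta_*>0$ and Eq.~(\ref{passage}) applies.

\begin{thebibliography}{99}
\bibitem{Leonard} J. L\'eonard {\em et al.}, Nature {\bf 619}, 495 (2023).
\bibitem{Lunt} P. Lunt {\em et al.}, Phys. Rev. Lett. {\bf 133}, 253401 (2024).
\bibitem{Kwan} J. Kwan {\em et al.}, arXiv:2606.12409.
\bibitem{MR} G. Moore and N. Read, Nucl. Phys. B {\bf 360}, 362 (1991).
\bibitem{RR} N. Read and E. Rezayi, Phys. Rev. B {\bf 59}, 8084 (1999).
\bibitem{Ho} T.-L. Ho, arXiv:1608.00074.
\bibitem{YZ} K. Yang and H. Zhai, Phys. Rev. Lett. {\bf 100}, 030404 (2008).
\bibitem{Repellin} C. Repellin, T. Yefsah, and A. Sterdyniak, arXiv:1612.09184.
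\bibitem{Liou} S.-F. Liou, Z.-X. Hu, and K. Yang, arXiv:1704.05035.
\bibitem{Kudo} K. Kudo, J. Schirmer, and J. K. Jain, arXiv:2401.06965.
\bibitem{Cooper} N. R. Cooper, Phys. Rev. Lett. {\bf 92}, 220405 (2004); arXiv:cond-mat/0308283.
\bibitem{CGT} A. Cappelli, L. S. Georgiev, and I. T. Todorov, Nucl. Phys. B {\bf 599}, 499 (2001).
\bibitem{Wen99} X.-G. Wen, Phys. Rev. B {\bf 60}, 8827 (1999).
\bibitem{BW} M. Barkeshli and X.-G. Wen, Phys. Rev. B {\bf 81}, 155302 (2010).
\bibitem{AV} E. Altman and A. Vishwanath, Phys. Rev. Lett. {\bf 95}, 110404 (2005).
\bibitem{NW} C. Nayak and F. Wilczek, Nucl. Phys. B {\bf 479}, 529 (1996).
\bibitem{ST} A. Seidel and X. Tang, arXiv:2612.41373.
\bibitem{Mackie} M. Mackie, R. Kowalski, and J. Javanainen, Phys. Rev. Lett. {\bf 84}, 3803 (2000).
\bibitem{Winkler} K. Winkler {\em et al.}, Phys. Rev. Lett. {\bf 95}, 063202 (2005).
\bibitem{FermiDark} A. Robertson {\em et al.}, arXiv:0710.3811.
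\bibitem{Jain} J. K. Jain, Phys. Rev. B {\bf 40}, 8079 (1989).
\bibitem{Wen91} X.-G. Wen, Phys. Rev. Lett. {\bf 66}, 802 (1991).
\bibitem{Cruise} See, e.g., J. R. Cruise and A. Seidel, arXiv:2603.14722.
\bibitem{JRS} S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. {\bf 48}, 102111 (2007).
\end{thebibliography}
\end{document}
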